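# Local-global compatibility and the exponents of tempered representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Caraiani's theorem that the Galois representation attached to a conjugate self-dual, cohomological, cuspidal automorphic representation of $GL_n$ over a CM field satisfies local-global compatibility, monodromy included, at the places not dividing $l$. We neither compute the cohomology of the strata of the special fiber nor use a trace formula at the bad prime. Instead we show that, below the middle degree, the terms of the weight spectral sequence admit no extensions with tempered representations. Temperedness at all finite places is proved along the way.

## 1 Introduction

The purpose of this paper is to give a simpler proof of the following theorem of Caraiani [Car].

**Theorem 1.1.** *Let $n\ge2$, let $L$ be a CM field with complex conjugation $c$, and fix $\iota_l:\bar{\mathbb Q}_l\simeq\mathbb C$. Let $\Pi$ be a cuspidal automorphic representation of $GL_n(\mathbb A_L)$ such that*

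- *$\Pi^\vee\simeq\Pi\circ c$;*
- *$\Pi$ is cohomological for an irreducible algebraic representation of $GL_n(L\otimes_{\mathbb Q}\mathbb C)$.*

*Let $R_l(\Pi)$ be the semisimple Galois representation attached to $\Pi$ in [Sh1, CH]. Then, for every place $y$ of $L$ above a prime $p\ne l$,*
$$WD\big(R_l(\Pi)|_{\mathrm{Gal}(\bar L_y/L_y)}\big)^{F\text{-ss}}\simeq\iota_l^{-1}\mathcal L_{n,L_y}(\Pi_y).$$

The normalization is $\mathcal L_{n,L_y}(\Pi_y)=\mathrm{rec}(\Pi_y^\vee\otimes|\det|^{(1-n)/2})$. The argument also reproves the second theorem of [Car].

**Theorem 1.2.** *For $\Pi$ as above, $\Pi_y$ is tempered at every finite place $y$.*

Theorem 1.1 is due to Harris–Taylor [HT] and Taylor–Yoshida [TY] when $\Pi$ is square integrable at a finite place, and to Shin [Sh1] when $n$ is odd or the weight is slightly regular. Chenevier and Harris [CH, Theorem 3.2.3] constructed $R_l(\Pi)$ in general and proved the compatibility up to semisimplification. Like [Car], we start from their result.

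Caraiani realizes $R_l(\Pi)^{\otimes2}$ in a Shimura variety with two places of signature $(1,n-1)$. She analyzes its nearby cycles by logarithmic geometry and a Künneth formula, and obtains two spectral sequences. She proves that they degenerate by computing the $\Pi$-part of the cohomology of every stratum. That computation requires counting points on Igusa varieties, stabilizing the count, and comparing it with the twisted trace formula. Scholze and Shin [SS] later simplified the semisimple theory, but they do not treat monodromy, and they note that they see no direct way to obtain Theorem 1.2 at ramified places.

We keep Caraiani's Shimura variety, her use of the Künneth formula, and the reduction to purity from [TY]. We replace the rest by the following argument. Let $d=2n-2$, and let $\Gamma=GL_n(K)^2$ be the group acting at the two bad primes. The first page of the weight spectral sequence is a complex $C^\bullet$ of representations of $\Gamma$. Each $C^j$ is pure by construction, and is built from parabolic inductions. A central element of the Levi subgroup acts on the corresponding stratum essentially as a power of Frobenius, so Deligne's theorem gives the size of its eigenvalues. For $j<d$ they are too small to occur in the Jacquet module of a tempered representation $\pi$. Hence
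$$\mathrm{Ext}^*_\Gamma(\pi,C^j)=0\qquad(j<d).$$
It follows that the $\Pi$-part of the middle cohomology is a *subobject* of $C^d$, and not merely a subquotient. This forces it to be pure. Temperedness is proved beforehand, by comparing the largest Frobenius weight with the length of a segment in the supercuspidal support.

Several ingredients have precedents. The observation that the strata are parabolically induced is Boyer's [Bo1]. He later proved purity for the varieties of [HT] by computing the cohomology of the graded pieces of the nearby cycles [Bo2]. The relation between Frobenius and the group action is in [HT], and Yoshida [Yo] studied the Hecke action on the weight spectral sequence. Dat [Da] used Ext groups of smooth representations to prove the weight-monodromy conjecture for varieties uniformized by Drinfeld's space, and Mieda [Mi] extended this to products. No result of [Car] is used below.

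**Conventions.** We identify $\bar{\mathbb Q}_l$ with $\mathbb C$ through $\iota_l$. All cohomology is geometric. Let $K$ be a $p$-adic field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field of order $q=p^f$. Let $\phi$ be a lift of geometric Frobenius. The *weight* of $\alpha\in\mathbb C^\times$ is $2\log_q|\alpha|$, and $V_{(t)}$ denotes the sum of the generalized $\phi$-eigenspaces of weight $t$ in $V$.

A Weil–Deligne representation $V$ is *pure of weight $t$* if its weights lie in $t+\mathbb Z$ and $N^k:V_{(t+k)}\to V_{(t-k)}$ is bijective for all $k\geq0$. We use three elementary facts from [TY, Lemma 1.4], whose proofs work for a single complex absolute value.

- **(P1)** Purity is unaffected by Frobenius semisimplification and by finite extension of $K$.
- **(P2)** An irreducible unitary representation $\pi$ of $GL_n(K)$ is tempered if and only if $\mathcal L_{n,K}(\pi)$ is pure.
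- **(P3)** A pure, Frobenius semisimple representation is determined by its semisimplification.

## 2 Integral models

### 2.1 The Shimura varieties

Let $E$ be an imaginary quadratic field in which $p=uu^c$ splits. Let $E\subsetneq F'\subset F$ be CM fields with $[F:F']=2$. Let $\mathfrak p\mid u$ be a prime of $F'$ which splits as $\mathfrak p_1\mathfrak p_2$ in $F$, and put $K=F'_{\mathfrak p}$. Fix $\tau:F'\to\mathbb C$, with extensions $\tau_1,\tau_2$ to $F$.

Let $G/\mathbb Q$ be the similitude group of an $n$-dimensional hermitian space over $F$. We take the signature to be $(1,n-1)$ at $\tau_1,\tau_2$, and $(0,n)$ at the other embeddings extending $\tau|_E$. We also take $G$ to be quasi-split at all finite places. This is possible because the signatures occur in equal pairs, so that the archimedean invariants of the discriminant have product $1$. Then
$$G(\mathbb Q_p)=\mathbb Q_p^\times\times\Gamma\times\prod_{\mathfrak q}GL_n(F_{\mathfrak q}),\qquad\Gamma=GL_n(K)\times GL_n(K),$$
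where $\mathfrak q$ runs over the primes above $u$ other than $\mathfrak p_1,\mathfrak p_2$.

The associated PEL moduli varieties over $F'$ are smooth and projective of dimension $d=2n-2$. Let $\mathcal A$ be the universal abelian scheme. An irreducible algebraic representation $\xi$ of $G$ defines an equivariant lisse sheaf $\mathcal L_\xi$. It is a summand of some $(V_l\mathcal A)^{\otimes a}\otimes(V_l\mathcal A)^{\vee\otimes b}$, and is pure of weight $w=b-a$.

Let $H^j$ be the direct limit over all levels of the degree $j$ cohomology of $\mathcal L_\xi$. By Matsushima's formula it is a semisimple $G(\mathbb A^\infty)$-module:
$$H^j=\bigoplus_{\pi^\infty}\pi^\infty\otimes V^j(\pi^\infty).$$
Each $V^j(\pi^\infty)$ is a finite-dimensional Galois representation. By hard Lefschetz, $\dim V^j(\pi^\infty)=\dim V^{2d-j}(\pi^\infty)$.

### 2.2 Drinfeld and Iwahori level structures

We recall constructions from [HT, II.2, III.4, IV.1–2] and [TY, §3]. They concern one Barsotti–Tate module at a time, and we carry them out at both $\mathfrak p_1$ and $\mathfrak p_2$.

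Fix a sufficiently small level $U=U^p\times\mathbb Z_p^\times\times\prod U_{\mathfrak q}$ away from $\Gamma$. Extend the moduli problem of level $U\times GL_n(\mathcal O)^2$ to $\mathcal O$ by imposing two conditions:

- $\mathcal G_i=\mathcal A[\mathfrak p_i^\infty]$ is one-dimensional for $i=1,2$, and $\mathcal O$ acts on its Lie algebra through the structure map;
- each $\mathcal A[\mathfrak q^\infty]$ is étale.

Here $\mathrm{Lie}\,\mathcal G_i$ means the $\mathfrak p_i$-component of $\mathrm{Lie}\,\mathcal A$. The resulting scheme $X_0$ is smooth over $\mathcal O$, by Serre–Tate theory. It is projective by the semistable reduction theorem: a nonzero toric part would make every embedding of $F$ occur in $\mathrm{Lie}\,\mathcal A$, which a place of signature $(0,n)$ forbids.

**The Drinfeld tower.** Let $X_m\to X_0$ be the finite flat scheme of pairs of Drinfeld structures $\alpha_i:\varpi^{-m}\mathcal O^n/\mathcal O^n\to\mathcal G_i$. Its generic fiber has level $U\times\Gamma(m)$, where $\Gamma(m)$ is the principal congruence subgroup. For a lattice $\mathcal O^n\subset\Lambda\subset\varpi^{-m}\mathcal O^n$, the points $\alpha_i(\Lambda/\mathcal O^n)$ form a full set of sections of a finite flat subgroup of $\mathcal G_i$. We denote the quotient by $\mathcal G_{i,\Lambda}$.

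The right action of $\mathbb Q_p^\times\times\Gamma$ extends to the tower $(X_m)$, by finite maps $X_{m'}\to X_m$ for $m'\gg m$. Suppose that $g=(g_1,g_2)\in\Gamma$ satisfies $g_i\mathcal O^n\supset\mathcal O^n$. Then $g$ replaces $\mathcal G_i$ by $\mathcal G_{i,g_i\mathcal O^n}$, with the level structure induced by $\alpha_i\circ g_i$. In particular $g^*\mathcal G_{i,\Lambda}=\mathcal G_{i,g_i\Lambda}$.

Let $\theta$ be the element $q^{-1}$ of the factor $\mathbb Q_p^\times$. If moreover $qg_i\mathcal O^n\subset\mathcal O^n$, then $\theta g$ replaces $\mathcal A$ by $\mathcal A/(\mathcal K\oplus\mathcal K^\perp)$. Here $\mathcal K\subset\mathcal A[u^f]$ is the product of the kernels of the maps $\mathcal G_i\to\mathcal G_{i,g_i\mathcal O^n}$, and $\mathcal K^\perp\subset\mathcal A[(u^c)^f]$ is its annihilator.

**Iwahori level.** Let $I\subset\Gamma$ be the upper triangular Iwahori subgroup. Let $X_I\to X_0$ be the finite scheme classifying, for $i=1,2$, a chain of $n$ isogenies of degree $q$ from $\mathcal G_i$ to $\mathcal G_i/\mathcal G_i[\varpi]\simeq\mathcal G_i$. For $m\geq1$, the lattices $\Lambda_\nu=\varpi^{-1}\mathcal O^\nu\oplus\mathcal O^{n-\nu}$ define a finite map $\mathrm{pr}:X_m\to X_I$. On generic fibers it is an $I/\Gamma(m)$-torsor. We write $\bar X_m$ and $\bar X_I$ for the special fibers.

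For $s=(s_1,s_2)\in\{1,\dots,n\}^2$, put $e(s)=s_1+s_2-2$ and
$$\Sigma_s=\Sigma_{s_1}\times_{\mathcal O}\Sigma_{s_2},\qquad\Sigma_t=\mathrm{Spec}\,\mathcal O[x_1,\dots,x_t]/(x_1\cdots x_t-\varpi).$$
Let $Z_{s,m}\subset\bar X_m$ and $Z_{s,I}\subset\bar X_I$ be the reduced loci where the connected part of $\mathcal G_i$ has $\mathcal O$-height $s_i$ for both $i$.

At a point of $Z_{s,I}$, exactly $s_i$ isogenies of the $i$-th chain vanish on Lie algebras. The other isogenies give isomorphisms of Lie algebras near that point. Contracting these leaves a cycle of $s_i$ maps of line bundles, with composite $\varpi$. A choice of bases therefore gives a map from a neighborhood of the point to $\Sigma_s$, and

$$\text{this map to }\Sigma_s\text{ is smooth at the point.}\tag{2.1}$$

Indeed, by Serre–Tate theory the completed strict local ring is the completed tensor product of the deformation rings of the two chains. For a single chain, the assertion is [TY, Proposition 3.4].

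For a pair $S=(S_1,S_2)$ of nonempty subsets of $\{1,\dots,n\}$, let $Y_S$ be the locus where the isogenies indexed by $S$ vanish on Lie algebras. Put $s_i=\#S_i$. By (2.1), $Y_S$ is smooth and projective of dimension $d-e(s)$, and $Y_S^0=Y_S\cap Z_{s,I}$ is open and dense in it. For fixed $s$, the scheme $Z_{s,I}$ is the disjoint union of these $Y_S^0$. When $S_i=\{1,\dots,s_i\}$, we write $Y_s$ and $Y_s^0$.

### 2.3 Frobenius as a group element

Fix $s$, and let $W_i\subset K^n$ be the span of the first $s_i$ standard basis vectors $v_1,\dots,v_{s_i}$. Let $P_s=M_sQ_s\subset\Gamma$ be the stabilizer of $(W_1,W_2)$, with block diagonal Levi subgroup $M_s$ and unipotent radical $Q_s$.

On $Z_{s,m}$, the kernel of $\alpha_i$ is a locally constant direct summand of rank $s_i$. Let $Z_{W,m}$ be the open and closed part where it is the summand cut out by $W_i$, for both $i$. This description gives three facts.

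- The group $P_s$ acts on the tower $(Z_{W,m})$.
- The scheme $Z_{s,m}$ is the disjoint union of the translates of $Z_{W,m}$ by $P_s(\mathcal O/\varpi^m)\backslash GL_n(\mathcal O/\varpi^m)^2$.
- The preimage of $Y_s^0$ is the union of the $I$-translates of $Z_{W,m}$.

Define $\rho_i\in GL(W_i)$ by
$$v_1\mapsto v_2\mapsto\dots\mapsto v_{s_i}\mapsto\varpi^{-1}v_1,$$
and extend it by the identity on the remaining basis vectors. Then $\rho=(\rho_1,\rho_2)\in M_s$ normalizes $I\cap M_s$. We have $\rho_i^\nu\mathcal O^n=\Lambda_\nu$ for $0\le\nu\le s_i$, and $\rho_i^{s_i}=\varpi^{-1}$ on $W_i$. Thus
$$z=\rho^{s_1s_2}$$
is central in $M_s$, and conjugation by $z$ expands $Q_s$.

**Lemma 2.1.**

1. *The element $\theta\rho$ acts on the tower $(Z_{W,m})$, equipped with the sheaf $\mathcal L_\xi$, as the $q$-power Frobenius.*
2. *The eigenvalues of $\theta$ on $H^*(Y_s,\mathcal L_\xi)$ have weight $w$.*

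*Proof.* (1) On $Z_{W,m}$, the map $\alpha_i$ kills $\rho_i\mathcal O^n/\mathcal O^n$. So $\mathcal K$ is the product of the connected subgroups of order $q$ in $\mathcal G_1$ and $\mathcal G_2$. This is the kernel of the $q$-power Frobenius on $\mathcal A[u^\infty]$, and $\mathcal K^\perp$ is then the kernel of Frobenius on $\mathcal A[(u^c)^\infty]$. Hence $\theta\rho$ replaces $\mathcal A$ by $\mathcal A^{(q)}$, transporting the polarization and the level structures away from $\Gamma$ by Frobenius. The Drinfeld structures are transported in the same way, because $\rho_i-1$ has image in $W_i$ and so $\alpha_i\circ\rho_i=\alpha_i$.

(2) The element $\theta$ replaces $\mathcal A$ by $\mathcal A/\mathcal A[(u^c)^f]$. Choose $h>0$ such that $(u^c)^{fh}$ has a generator $x\in E$ congruent to $1$ modulo the level. Then $\theta^h$ acts trivially on $X_I$, and acts on $\mathcal A$ by the endomorphism $x$. Both conjugates of $x$ have absolute value $q^{h/2}$. So the eigenvalues of $\theta^h$ have weight $h$ on $(V_l\mathcal A)^\vee$, and weight $hw$ on $\mathcal L_\xi$. ∎

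## 3 The monodromy filtration on nearby cycles

### 3.1 Functoriality

Let $X/\mathcal O$ be flat and of finite type, with smooth generic fiber of pure dimension $d_X$. Put $\Psi_X=R\psi\bar{\mathbb Q}_l$. Then $\Psi_X[d_X]$ is perverse [Il, 4.5]. The logarithm of the action of a small open subgroup of inertia gives a nilpotent endomorphism $N$. In the abelian category of shifted perverse sheaves, form the monodromy filtration [De, 1.6]:
$$\mathrm{Fil}_k\Psi_X=\sum_{b\ge\max(0,-k)}N^b\big(\ker N^{k+2b+1}\big).\tag{3.1}$$
It is the unique finite filtration such that $N\,\mathrm{Fil}_k\subset\mathrm{Fil}_{k-2}$ and $N^k:\mathrm{gr}_k\simeq\mathrm{gr}_{-k}$ for all $k\ge0$. We put
$$\mathcal F^e_X=\bigoplus_k\mathcal H^e(\mathrm{gr}_k\Psi_X).$$
This is an ordinary sheaf, graded by $k$, with actions of $\phi$ and $N$. We drop the subscript $X$ when it is clear.

**Lemma 3.1.** *Let $g:X'\to X$ be a morphism of such schemes whose fibers have dimension at most $r=d_{X'}-d_X$. There are natural maps $g^*\mathrm{gr}_k\Psi_X\to\mathrm{gr}_k\Psi_{X'}$, compatible with $\phi$, with $N$ and with composition.*

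1. *If $g$ is smooth, these maps are isomorphisms.*
2. *Suppose that $g$ is finite, and that a finite group $\Delta$ acts on $X'$ over $X$, making the generic fiber a $\Delta$-torsor. Then $\mathrm{gr}_k\Psi_X=(g_*\mathrm{gr}_k\Psi_{X'})^\Delta$ and $\mathcal F^e_X=(g_*\mathcal F^e_{X'})^\Delta$.*

*Proof.* The functor $g^*[r]$ is right $t$-exact [BBD, 4.2.4]. So ${}^p\mathcal H^0g^*[r]$ is right exact, and every map from $g^*\mathcal P[r]$ to a perverse sheaf, with $\mathcal P$ perverse, factors uniquely through ${}^p\mathcal H^0g^*\mathcal P[r]$.

The base change map $g^*\Psi_X\to\Psi_{X'}$ commutes with $N$. It therefore carries each $\ker N^a$ into $\ker N^a$. By (3.1) and right exactness, it induces unique maps on $\mathrm{Fil}_k$ and on $\mathrm{gr}_k$. Uniqueness gives the compatibilities.

Finally, $g^*[r]$ for smooth $g$, and $g_*$ for finite $g$, are $t$-exact and commute with nearby cycles. Since taking $\Delta$-invariants is exact, (1) and (2) follow. ∎

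### 3.2 The local model

Let $\mathrm{Sp}_t$ be the graded vector space with one line in each degree $k=t-1,t-3,\dots,1-t$. Let $N$ map each line isomorphically to the next and kill the last, and let $\phi$ act in degree $k$ by $q^{(k+t-1)/2}$.

For the strictly semistable scheme $\Sigma_t$, the theorem of Rapoport and Zink, in the form given in [Sa, §2], states that
$$\bigoplus_k\mathrm{gr}_k\Psi_{\Sigma_t}\simeq\bigoplus_{\emptyset\ne T\subset\{1,\dots,t\}}\mathrm{Sp}_{\#T}\otimes\bar{\mathbb Q}_{l,D_T}[1-\#T].$$
Here $D_T$ is the locus where $x_\nu=0$ for all $\nu\in T$.

By the Künneth formula [Il, 4.7], we have $\Psi_{\Sigma_s}=\Psi_{\Sigma_{s_1}}\boxtimes\Psi_{\Sigma_{s_2}}$, with monodromy operator $N\boxtimes1+1\boxtimes N$. The functor $\boxtimes$ is exact on perverse sheaves [BBD, 4.2.8]. So the product of the two monodromy filtrations has associated graded
$$\bigoplus_{T_1,T_2}\mathrm{Sp}_{\#T_1}\otimes\mathrm{Sp}_{\#T_2}\otimes\bar{\mathbb Q}_{l,D_{T_1}\times D_{T_2}}[2-\#T_1-\#T_2].\tag{3.2}$$
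By the Clebsch–Gordan formula, $N^k$ is bijective from degree $k$ to degree $-k$ in (3.2). The product filtration is therefore the monodromy filtration.

In particular, the stalk of $\mathcal F^{e(s)}$ at the origin of $\Sigma_s$ is
$$\mathrm{Sp}_s:=\mathrm{Sp}_{s_1}\otimes\mathrm{Sp}_{s_2}.$$
It lives in degrees $|k|\le e(s)$, and $\phi$ acts in degree $k$ by $q^{(k+e(s))/2}$.

For a graded space $B=\bigoplus B^k$ with an operator $N$ of degree $-2$, we call the subspaces
$$N^b\big(\ker N^{k+1}\cap B^k\big),\qquad0\le b\le k,$$
its *primitive pieces*. The Clebsch–Gordan decomposition has no multiplicities. Hence *$\mathrm{Sp}_s$ is the direct sum of its primitive pieces, and each has dimension at most one.*

### 3.3 The Shimura variety

For a locally closed immersion $\kappa:Z\to Y$ and a sheaf $\mathcal F$ on $Y$, write $\mathcal F\langle Z\rangle=\kappa_*\kappa^*\mathcal F$. The direct image is not derived.

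By (2.1), (3.2) and Lemma 3.1(1), the sheaf $\mathcal F^e$ on $\bar X_I$ is locally a direct sum of constant sheaves on the $Y_S$ of codimension $e$. Each $Y_S$ is smooth, and its dense open subset $Y_S^0$ meets no other $Y_{S'}$ of the same codimension. Therefore
$$\mathcal F^e\xrightarrow{\ \sim\ }\bigoplus_{e(s)=e}\mathcal F^e\langle Z_{s,I}\rangle\quad\text{on }\bar X_I.\tag{3.3}$$

**Lemma 3.2.** *Let $e=e(s)$. The sheaf $\mathcal F^e|_{Y_s^0}$, with its grading and its actions of $\phi$ and $N$, is constant with fiber $\mathrm{Sp}_s$. On the image of $\mathrm{Sp}_s$ in $\varinjlim_mH^0(Z_{W,m},\mathcal F^e)$, the element $\theta$ acts trivially, and $\rho$ acts on each primitive piece by a root of unity.*

*Proof.* On a neighborhood of $Y_s^0$ in $X_I$ we have the two cycles of line bundles of §2.2. Let $\mathcal T$ be the $\mathbb G_m^{s_1+s_2}$-torsor of their bases. It has a canonical map to $\Sigma_s$, which is smooth by (2.1) after shrinking the neighborhood. The fiber over the origin is $\mathcal T|_{Y_s^0}$. Lemma 3.1(1) identifies the pullback of $\mathcal F^e$ to this fiber with the constant sheaf $\mathrm{Sp}_s$. The identification descends to $Y_s^0$, because the torsor has connected fibers. It is preserved by $\theta$, which does not change the $\mathcal G_i$.

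Now work on $X_m$ with $m$ large, and put
$$\mathcal N_{i,\nu}=\mathrm{Lie}\,\mathcal G_{i,\rho_i^\nu\mathcal O^n},\qquad0\le\nu\le s_i+1.$$
For $\nu=0,1$, the lattices $\rho_i^{\nu+s_i}\mathcal O^n\subset\varpi^{-1}\rho_i^\nu\mathcal O^n$ have the same intersection with $W_i$. So the isogeny
$$\mathcal G_{i,\rho_i^{\nu+s_i}\mathcal O^n}\longrightarrow\mathcal G_{i,\varpi^{-1}\rho_i^\nu\mathcal O^n}\simeq\mathcal G_{i,\rho_i^\nu\mathcal O^n}$$
is étale along $Z_{W,m}$. On a neighborhood of $Z_{W,m}$ in $X_m$, it identifies $\mathcal N_{i,\nu+s_i}$ with $\mathcal N_{i,\nu}$, compatibly with the transition maps.

The pullbacks of the $i$-th cycle along $\mathrm{pr}$ and along $\mathrm{pr}\circ\rho$ are, respectively,
$$\mathcal N_{i,0}\to\dots\to\mathcal N_{i,s_i}=\mathcal N_{i,0}\qquad\text{and}\qquad\mathcal N_{i,1}\to\dots\to\mathcal N_{i,s_i+1}=\mathcal N_{i,1}.$$
These are the same cycle, rotated by one step. So the two pullbacks of $\mathcal T$ are the same torsor. Its two maps to $\Sigma_s$ differ by the automorphism $\sigma$ which rotates both sets of coordinates.

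By the compatibility with composition in Lemma 3.1, $\rho$ acts on $\mathrm{Sp}_s$ as $\sigma^*$. This operator has finite order, preserves the grading and commutes with $N$. It therefore preserves each primitive piece and acts on it by a root of unity. ∎

## 4 The cohomology of the graded pieces

### 4.1 Parabolic induction

For a smooth representation $B$ of $\Gamma$ or of $M_s$, let $B^\circ$ be the subrepresentation generated by the Iwahori-fixed vectors. We recall three standard facts [Bor, Be].

- The subrepresentation $B^\circ$ is a functorial direct summand of $B$.
- Its formation commutes with parabolic induction.
- Taking Iwahori invariants is an equivalence from representations with $B=B^\circ$ to modules over the Iwahori–Hecke algebra.

Induction and Jacquet modules will be unnormalized. Define
$$C^{j,k}=\Big(\varinjlim_mH^j(\bar X_m,\mathrm{gr}_k\Psi\otimes\mathcal L_\xi)\Big)^\circ.$$
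By Lemma 3.1 this is a smooth representation of $\Gamma$, with $I$-invariants $H^j(\bar X_I,\mathrm{gr}_k\Psi\otimes\mathcal L_\xi)$. In particular it has finite length. By the defining property of the monodromy filtration,
$$N^k:C^{j,k}\xrightarrow{\ \sim\ }C^{j,-k}\qquad(k\ge0).\tag{4.1}$$

**Proposition 4.1.** *The eigenvalues of $\phi$ on $C^{j,k}$ have weight $w+j+k$. Moreover, $C^{j,k}$ has a finite filtration with graded pieces $\mathrm{Ind}_{P_s}^\Gamma A_s^{j,k}$, where $s$ runs over the pairs with $e(s)\geq|k|$. Each $A_s^{j,k}$ is a finite length representation of $M_s$ generated by its Iwahori invariants. On these invariants:*

1. *the eigenvalues of $\rho$ have weight $j-e(s)$;*
2. *$\rho$ commutes with the Iwahori–Hecke algebra of $M_s$.*

*Proof.* Fix $s$ and $j$, and put $e=e(s)$ and $a=j-e$. Consider the smooth representation of $P_s$
$$B=\varinjlim_mH^a\big(\bar X_m,\mathcal F^e\langle Z_{W,m}\rangle\otimes\mathcal L_\xi\big),$$
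which is graded by $k$. Restriction to $Z_{W,m}$ and Frobenius reciprocity give a $\Gamma$-equivariant map
$$\varinjlim_mH^a\big(\bar X_m,\mathcal F^e\langle Z_{s,m}\rangle\otimes\mathcal L_\xi\big)\longrightarrow\mathrm{Ind}_{P_s}^\Gamma B.\tag{4.2}$$
It is bijective, by the decomposition of $Z_{s,m}$ in §2.3 and the equality $\Gamma=P_s\cdot GL_n(\mathcal O)^2$.

Let $J$ be $\Gamma(m)$ or $I$. By Lemma 3.1(2), the $J$-invariants on the left of (4.2) form the corresponding cohomology group at level $J$. On the right, the $J$-invariant functions supported on $P_sJ$ form a copy of $B^{P_s\cap J}$. They correspond to the summand coming from $Z_{W,m}$ if $J=\Gamma(m)$, and from $Y_s^0$ if $J=I$. Hence each $B^{P_s\cap\Gamma(m)}$ is finite-dimensional. By Lemma 3.2 and the smoothness of $Y_s$, we also get
$$B^{P_s\cap I}=H^a(Y_s,\mathcal L_\xi)\otimes\mathrm{Sp}_s.\tag{4.3}$$

Next, $Q_s$ acts trivially on $B$, by an argument from [Bo1]. Put $J'=P_s\cap\Gamma(m)$. Since $zJ'z^{-1}\supset J'$, we have $zB^{J'}\subset B^{J'}$, with equality by dimension. So $B^{J'}$ is fixed by $\bigcup_rz^rJ'z^{-r}$, which contains $Q_s$.

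We may thus regard $B$ as a representation of $M_s$. Let $A_s^{j,k}$ be the part of $B^\circ$ of degree $k$. By (4.3) it has finite length and vanishes for $|k|>e$. Since $Y_s$ is smooth and projective, $H^a(Y_s,\mathcal L_\xi)$ has weight $w+a$ [De, 3.3]. Therefore $\phi$ has weight $w+a+e+k=w+j+k$ on $A_s^{j,k}$.

We now compute $\rho$ on (4.3). A tensor $\gamma\otimes v$ there is the cup product of the section $v$ with the pullback of $\gamma$ to the closure of $Z_{W,m}$. Lemma 2.1(1) remains true on this closure, with its reduced structure, by density. Let $\ell\subset\mathrm{Sp}_s$ be a primitive piece of degree $k$. Lemmas 2.1(1) and 3.2 give a root of unity $\zeta$ such that $\theta\rho(\gamma\otimes v)=\phi\gamma\otimes\zeta v$ for $v\in\ell$. In other words,
$$\rho=\zeta\,q^{-(k+e)/2}\,\theta^{-1}\phi\qquad\text{on }H^a(Y_s,\mathcal L_\xi)\otimes\ell.\tag{4.4}$$
Together with Lemma 2.1(2), this shows that $\rho$ has weight $a$, which is (1).

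The spaces $H^a(Y_s,\mathcal L_\xi)\otimes\ell$ are the primitive pieces of (4.3). The Hecke algebra of $M_s$ preserves the grading and commutes with $N$, so it preserves each of them. It also commutes with $\theta$ and $\phi$. Thus (4.4) gives (2).

Finally, consider the hypercohomology spectral sequence
$$\Big(\varinjlim_mH^a\big(\bar X_m,\mathcal H^e(\mathrm{gr}_k\Psi)\otimes\mathcal L_\xi\big)\Big)^\circ\Longrightarrow C^{a+e,k}.$$
By (4.2), the term on the left maps equivariantly to $\bigoplus_{e(s)=e}\mathrm{Ind}_{P_s}^\Gamma A_s^{a+e,k}$. This map is bijective on $I$-invariants by (3.3), so it is bijective. The weight $w+a+e+k$ of the term is determined by its total degree. Hence all differentials vanish, and we obtain the filtration. ∎

### 4.2 Segments and vanishing of Ext groups

A *segment of length $t$* is a set of characters of $K^\times$ of the form $\{\eta,\eta|\cdot|,\dots,\eta|\cdot|^{t-1}\}$.

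**Corollary 4.2.** *Let $\pi_1\boxtimes\pi_2$ be an irreducible subquotient of $C^{j,k}$. There is a pair $s$ with $s_1+s_2-2\geq|k|$ such that, for $i=1,2$, the supercuspidal support of $\pi_i$ contains a segment of length $s_i$.*

*Proof.* The representation is a subquotient of $\mathrm{Ind}_{P_s}^\Gamma\sigma$, for some $s$ with $e(s)\ge|k|$ and some irreducible subquotient $\sigma$ of $A_s^{j,k}$. Let $\sigma_i$ be the factor of $\sigma$ belonging to $GL(W_i)$. By Proposition 4.1(2) and Schur's lemma, $\rho$ is a scalar on the Iwahori invariants of $\sigma$. So $\rho_i$ is a scalar on those of $\sigma_i$.

The Iwahori–Hecke algebra of $GL(W_i)$ is generated by $\rho_i^{\pm1}$ and, if $s_i>1$, one simple reflection. It therefore acts through a commutative quotient, and the Iwahori invariants of $\sigma_i$ form a line. So $\sigma_i$ is an unramified twist of the trivial or the Steinberg representation. In both cases its support is a segment of length $s_i$. ∎

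**Corollary 4.3.** *Let $\pi$ be an irreducible, unitary, tempered representation of $\Gamma$. If $j<d$, then $\mathrm{Ext}^r_\Gamma(\pi,C^{j,k})=0$ for all $r\geq0$ and all $k$.*

*Proof.* The Ext groups are taken among smooth representations. The Jacquet functor is left adjoint to induction, and both are exact, so
$$\mathrm{Ext}^r_\Gamma(\pi,\mathrm{Ind}_{P_s}^\Gamma A_s^{j,k})=\mathrm{Ext}^r_{M_s}(\pi_{Q_s},A_s^{j,k}).$$
By Proposition 4.1(1), the eigenvalues of $z$ on $A_s^{j,k}$ have weight $s_1s_2(j-e(s))$.

The modulus character of $P_s$ takes the value
$$\delta_{P_s}(z)=q^{s_1s_2(n-s_1)+s_1s_2(n-s_2)}=q^{s_1s_2(d-e(s))}.$$
Casselman's criterion [Wa, III.2.2] says that, for tempered $\pi$, a central element $t\in M_s$ which contracts $Q_s$ has eigenvalues of absolute value at most $\delta_{P_s}(t)^{1/2}$ on $\pi_{Q_s}$. Apply this to $t=z^{-1}$. We find that the eigenvalues of $z$ on $\pi_{Q_s}$ have weight at least $s_1s_2(d-e(s))$.

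For $j<d$, the finite length representations $\pi_{Q_s}$ and $A_s^{j,k}$ are therefore killed by coprime polynomials in the central element $z$. So all Ext groups between them vanish. The filtration of Proposition 4.1 completes the proof. ∎

### 4.3 Injectivity of monodromy

**Theorem 4.4.** *Let $\pi^\infty$ be an irreducible admissible representation of $G(\mathbb A^\infty)$ with a nonzero vector fixed by $\mathbb Z_p^\times\times I$. Let $\pi$ be its $\Gamma$-component, and let $V$ be the Weil–Deligne representation of $V^d(\pi^\infty)$ at $\mathfrak p$. Choose $U$ so that $(\pi^\infty)^U\neq0$.*

1. *If $V_{(w+d+k)}\ne0$, then $k\in\mathbb Z$ and $\pi$ is a subquotient of $C^{d,k}$.*
2. *Suppose that $\pi$ is unitary and tempered, and that $\pi^{\infty,p}$ does not occur in $H^j$ for $j<d$. Then $N^k:V_{(w+d+k)}\to V_{(w+d-k)}$ is injective for all $k\geq0$.*

*Proof.* Proper base change and the monodromy filtration give a $\Gamma$-equivariant spectral sequence
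$$E_1^{-k,j+k}=C^{j,k}\Longrightarrow\big((H^j)^U\big)^\circ,$$
compatible with $\phi$ and $N$. Its $r$-th differential goes from weight $w+j+k$ to weight $w+j+k+1-r$, so it vanishes for $r\geq2$.

Put $C^j=\bigoplus_kC^{j,k}$. The first differential makes $C^\bullet$ a complex of representations of $\Gamma$, graded by weight and equipped with $N$. On the abutment, the decomposition by weights splits the filtration. We get isomorphisms
$$H^j(C^\bullet)\simeq\big((H^j)^U\big)^\circ$$
which respect $\Gamma$, the weights and $N$. This proves (1).

The Hecke algebra of $U^p$ acts by finite étale correspondences. Its action on $C^\bullet$ commutes with all the structures above, and factors through a finite-dimensional algebra. In that algebra, choose an idempotent $\epsilon$ which acts as $1$ on the simple module $(\pi^{\infty,p})^{U^p}$ and as $0$ on every other simple module. (If this module does not occur, then $V=0$.) The direct summand $\epsilon C^\bullet$ is exact in degrees less than $d$, by hypothesis.

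Let $\mathcal B\subset\mathcal Z\subset\epsilon C^d$ be the coboundaries and the cocycles. We have an exact sequence
$$0\to\epsilon C^0\to\dots\to\epsilon C^{d-1}\to\mathcal B\to0.$$
By Corollary 4.3, $\mathrm{Ext}^r_\Gamma(\pi,\mathcal B)=0$ for all $r$. Therefore
$$\mathrm{Hom}_\Gamma\big(\pi,H^d(\epsilon C^\bullet)\big)\xleftarrow{\ \sim\ }\mathrm{Hom}_\Gamma(\pi,\mathcal Z)\hookrightarrow\mathrm{Hom}_\Gamma(\pi,C^d),$$
compatibly with the weights and with $N$. The left side contains a copy of $V$. On the right side, $N^k$ is injective in weight $w+d+k$, by (4.1). ∎

## 5 Proof of the main theorem

### 5.1 Base change

Let $L$, $\Pi$ and $y\mid p$ be as in Theorem 1.1. For a CM field $F$ with maximal totally real subfield $F^+$, call a rational prime *$F$-split* if every place of $F^+$ above it splits in $F$. The next lemma is a variant of the reductions in [Sh1, §7].

**Lemma 5.1.** *There are $E,F',F,\mathfrak p$ as in §2.1, with $F/L$ solvable, $L\subset F'$ and $\mathfrak p\mid y$, such that:*

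- *the base changes $\Pi_{F'}$ and $\Pi_F$ are cuspidal;*
- *$\Pi_{F',\mathfrak p}$ has a nonzero Iwahori-fixed vector;*
- *every rational prime at which $F$ or $\Pi_F$ ramifies is $F$-split.*

*Proof.* Choose a finite Galois extension $D/L^+$ containing $L$ such that $\mathrm{tr}\,R_l(\Pi)$ has no zero on $\mathrm{Gal}(\bar L/D)$. By [CHT, Lemma 4.1.2], there is a totally real solvable Galois extension $L_1^+/L^+$, linearly disjoint from $D$, with any prescribed Galois completion at the place below $y$. Put $L_1=LL_1^+$. Choose the completion so large that $\Pi_{L_1}$ has Iwahori-fixed vectors above $y$.

Cuspidality can be lost in a cyclic step $L''/L'$ of prime degree only if $\Pi_{L'}\simeq\Pi_{L'}\otimes\eta$ for a nontrivial character $\eta$ of $\mathrm{Gal}(L''/L')$ [AC, III.4.2]. In that case $\mathrm{tr}\,R_l(\Pi)$ vanishes wherever $\eta\neq1$. Within $L_1/L$, the disjointness from $D$ rules this out.

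Let $b$ be the product of $8p$ and the primes at which $L_1$ or $\Pi_{L_1}$ ramifies. Choose primes $r_1,r_2,r_3$ with
$$r_1\equiv-1\ (\mathrm{mod}\ b),\quad r_2\equiv-1\ (\mathrm{mod}\ br_1),\quad r_3\equiv-1\ (\mathrm{mod}\ br_2),\quad r_3\equiv1\ (\mathrm{mod}\ r_1).$$
The field $E_i=\mathbb Q(\sqrt{-r_i})$ ramifies only at $r_i$, and every prime dividing $b$ splits in it. Also $r_1$ splits in $E_2$, $r_2$ splits in $E_3$, and $r_3$ splits in $E_1$.

Take $E=E_1$, $F'=L_1E_1E_2$, $F=F'E_3$, and any $\mathfrak p\mid y$. A prime which splits in an imaginary quadratic subfield of $F$ is $F$-split, so the third condition holds. Each of the three quadratic steps ramifies at a place where the representation is unramified, so it preserves cuspidality. ∎

Fix such fields. Put $\pi_0=\Pi_{F',\mathfrak p}$ and $R=R_l(\Pi)|_{\mathrm{Gal}(\bar F/F)}$.

### 5.2 The input from good primes

By [Sh1, Lemma 7.2], we can choose $\xi$ and an algebraic Hecke character $\psi$ of $E$, ramified only at $F$-split primes, with the following property. The representation $\psi\otimes\Pi_F$ of $G(\mathbb A_E)=GL_1(\mathbb A_E)\times GL_n(\mathbb A_F)$ is invariant under $\mathrm{Gal}(E/\mathbb Q)$ and is cohomological for the base change of $\xi$.

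The component of $\psi\otimes\Pi_F$ at $p$ is the base change of a unique representation $\pi_p$ of $G(\mathbb Q_p)$, whose $\Gamma$-component is $\pi_0\boxtimes\pi_0$. After twisting $\psi$ by the base change of a Dirichlet character of $p$-power conductor, we may assume that $\pi_p$ is trivial on $\mathbb Z_p^\times$.

Local base change is defined for unramified representations, and for all representations at $F$-split primes. Let $\mathcal P$ be the finite set of $\pi^\infty$ which occur in some $H^j$ and have base change $(\psi\otimes\Pi_F)^\infty$. Put $V^j=\bigoplus_{\pi^\infty\in\mathcal P}V^j(\pi^\infty)$. We use two published results.

**(A)** *There are a constant $c_0\neq0$ and an $l$-adic character $\chi$, attached to an algebraic Hecke character, such that*
$$\sum_j(-1)^j[V^j]=c_0\,[R\otimes R\otimes\chi]$$
*as virtual representations of $\mathrm{Gal}(\bar F/F)$.*

This is [SS, Theorem 1.3, Case ST]. Above each prime $p'\neq l$ split in $E$, that theorem identifies the left side with a fixed nonzero multiple of $(r_{-\mu}\circ\varphi_{\pi_{p'}})|\cdot|^{-d/2}$. For our signature, at an unramified prime $v$ of $F$ of degree one, this is $\mathcal L_{n,F_v}(\Pi_{F,v})^{\otimes2}$ twisted by the character coming from $\psi$. Chebotarev's theorem then gives (A). Thus we need [SS] only at primes of good reduction, where the underlying point count is that of Kottwitz [Ko].

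**(B)** *If an irreducible constituent of some $H^j$ agrees away from $p$ with a member of $\mathcal P$, then it equals that member.*

Indeed, a cohomological automorphic representation of $G$ has an isobaric base change, compatible with local base change at the unramified primes and at all primes split in $E$ [Sh2]. By strong multiplicity one [JS], this base change is $\psi\otimes\Pi_F$, which determines the component at $p$.

Suppose that $\Pi_{F,v}$ has an Iwahori-fixed vector, with $v\nmid l$. Its supercuspidal support consists of characters with absolute values $|\cdot|^{x_1},\dots,|\cdot|^{x_n}$. We call the $x_i$ its *exponents*. By [CH], the weights of $R\otimes R$ at $v$ are
$$d+2(x_i+x_{i'}),\qquad1\le i,i'\le n.\tag{5.1}$$
The representation $\Pi_{F,v}$ is unitary and generic. So its multiset of exponents is stable under $x\mapsto-x$. Moreover, by [Ta], it is normalized-induced from a product of representations
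$$\mathrm{St}_t(\eta)\otimes|\det|^a,\qquad\eta\text{ unitary},\quad|a|<\tfrac12.\tag{5.2}$$

The following lemma uses a parity argument of the kind found in [Cl] and [SS].

**Lemma 5.2.** *We have $V^j=0$ for $j\ne d$, and $\chi$ has weight $w$.*

*Proof.* Let $w_\chi$ be the weight of $\chi$. Take a prime $v\nmid l$ of good reduction at which $\Pi_F$ is unramified. There $V^j$ has the single weight $w+j$. So there is no cancellation in (A), and all $j$ with $V^j\ne0$ have the same parity.

At $v$ we have $|x_i|<\frac12$ for all $i$. By (5.1) and the symmetry of the exponents, the weight $w_\chi+d$ occurs in $R\otimes R\otimes\chi$, and every other weight differs from it by less than $2$. Hence exactly one $V^j$ is nonzero. By hard Lefschetz it is $V^d$, and then $w_\chi=w$. ∎

### 5.3 Temperedness and purity

From now on, $x_1,\dots,x_n$ are the exponents of $\pi_0$. By (A), Lemma 5.2 and (5.1), the weights of $V^d$ at $\mathfrak p_1$ are the numbers $w+d+2(x_i+x_{i'})$, each counted $c_0$ times. In particular, they are symmetric about $w+d$.

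**Proposition 5.3.** *The representation $\pi_0$ is tempered.*

*Proof.* Let $x$ be the largest exponent, so that all exponents lie in $[-x,x]$. The weight $w+d+4x$ occurs in $V^d$. By Theorem 4.4(1), $\pi_0\boxtimes\pi_0$ is a subquotient of $C^{d,4x}$. By Corollary 4.2, the support of $\pi_0$ contains segments of lengths $s_1$ and $s_2$ with
$$4x\le(s_1-1)+(s_2-1).$$
A segment of length $s_i$ with exponents in $[-x,x]$ satisfies $s_i-1\le2x$. So equality holds throughout, and $2x\in\mathbb Z$.

By Theorem 4.4(1) again, $2(x_i+x)\in\mathbb Z$ for every $i$. Hence all exponents lie in $\frac12\mathbb Z$. This forces $a=0$ in each factor (5.2). ∎

**Proposition 5.4.** *The Weil–Deligne representation of $R$ at $\mathfrak p_1$ is pure.*

*Proof.* By Lemma 5.2, (B) and Proposition 5.3, Theorem 4.4(2) applies to every member of $\mathcal P$. So the maps $N^k:V^d_{(w+d+k)}\to V^d_{(w+d-k)}$ are injective. Their source and target have the same dimension, so $V^d$ is pure of weight $w+d$ at $\mathfrak p_1$.

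We pass to the global semisimplification as in [TY, Lemma 1.7]. Let $V'\subset V^d$ be stable under $\mathrm{Gal}(\bar F/F)$. Up to a Tate twist, $V'$ lies in the cohomology of a power of $\mathcal A$. So $\det V'$ is de Rham, and comes from an algebraic Hecke character. Its weight is $(w+d)\dim V'$ at almost all primes, and hence also at $\mathfrak p_1$. This says that
$$\sum_{k>0}k\,\big(\dim V'_{(w+d+k)}-\dim V'_{(w+d-k)}\big)=0.$$
No term is positive, by the injectivity of $N^k$. So all terms vanish, and $V'$ is pure of weight $w+d$.

It follows that the successive quotients in a composition series of $V^d$ are pure of weight $w+d$. The representation $R\otimes R\otimes\chi$ is semisimple, and by (A) it has the same irreducible constituents as $V^d$. Hence $R\otimes R$ is pure of weight $d$ at $\mathfrak p_1$.

Finally, each indecomposable summand of $WD(R|_{\mathrm{Gal}(\bar K/K)})^{F\text{-ss}}$ is pure of some real weight $t$. Its tensor square is pure of weight $2t$, and is a direct summand of a representation which is pure of weight $d$. So $t=n-1$ for every summand. ∎

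*Proof of Theorems 1.1 and 1.2.* The restriction of $\mathcal L_{n,L_y}(\Pi_y)$ to $K$ is $\mathcal L_{n,K}(\pi_0)$. By Proposition 5.3, (P1) and (P2), the representation $\mathcal L_{n,L_y}(\Pi_y)$ is pure and $\Pi_y$ is tempered. For any given $y$ we may choose $l\neq p$, so Theorem 1.2 follows.

By Proposition 5.4 and (P1), the representation $WD(R_l(\Pi)|_{\mathrm{Gal}(\bar L_y/L_y)})^{F\text{-ss}}$ is also pure. By [CH], it has the same semisimplification as $\mathcal L_{n,L_y}(\Pi_y)$. By (P3), the two are isomorphic. ∎
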